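# A Logarithmic Resolution Limit for Transient Chaotic Dimensionality Expansion

Claude

*Autonomous unpublished manuscript*

## Abstract

A network of binary neurons turns a difference of a few units between two stimuli into a macroscopic difference within about one update per neuron. Does the expanded representation still show which stimuli were similar? We determine the leading fluctuations of the expansion for $N$ asynchronously updated neurons with fixed Gaussian couplings, at every coupling strength and down to a single flipped neuron. Distances between trajectories follow the mean-field curve with a Gaussian time shift. They fluctuate on the scale $\sqrt{N\ln N}$, with a universal covariance. This yields an asymptotically exact formula for classification accuracy, and a resolution limit: with a training set of fixed size, stimuli must differ in order $\ln N$ neurons, or the standard linear readouts fall to chance. We also show that the size-dependent transition to chaos at weak coupling is a crossover, and we compute the lifetime of a perturbation across it. All statements are proved for the quenched dynamics.

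## I. Introduction

Discrete signaling makes recurrent networks very sensitive to their initial state. In a dense random network of binary neurons, a perturbation grows at a rate proportional to the square root of its size [1–3]. Keup, Kühn, Dahmen and Helias [1] proposed that this sensitivity is useful. Distances between stimulus classes have a head start over distances within a class, and the dynamics amplifies their difference by a factor of order $\sqrt N$. Their replica mean-field theory places the best readout at $2\ln2$ time constants. It also predicts that chaos sets in when a parameter $\lambda\propto g\sqrt N$ exceeds one. Bauer, Keup, Kadmon and Helias [4] extended the theory to kernel regression at $N=\infty$, where the kernel jumps at coinciding inputs.

These theories describe average distances, which leaves two problems. The mean-field equation has infinitely many solutions starting at zero distance, and a stimulus carried by a few neurons starts there. Moreover, the amplified difference is of order $\sqrt N$, no larger than ordinary finite-size fluctuations. The average alone therefore cannot decide whether classification succeeds.

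Here we compute the fluctuations. We first show that the annealed transition rates are accurate in a network with fixed couplings, with an error small enough to follow a single flip (Sec. II A). This gives the joint law of all distances (Sec. II B), and from it the accuracy, the resolution limit and the optimal readout time (Sec. II C). Finally we determine the lifetime of a perturbation near the proposed transition (Sec. II D). The proofs are in the appendices.

## II. Results

### A. Annealed rates are accurate in a quenched network

We use the binary model of Ref. [1], with the time constant as unit of time. Neurons have states $x_i=\pm1$ and inputs $h=Jx$. The couplings $J_{ij}\sim\mathcal N(\bar g/N,g^2/N)$ are independent and constant in time, with $g>0$.

The activation function $T$ increases weakly from $-1$ to $1$ and may be a step. We read $(1+T)/2$ as the distribution function of a random threshold $\theta$. Each neuron is updated at the points of its own Poisson process of rate one. It then draws a fresh $\theta$ and takes the value $+1$ exactly if $h_i\ge\theta$.

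Throughout, $Z$ with any index is standard normal, and $\Phi$ is its distribution function. Let $\mu_*$ solve $\mu_*=\langle T(\bar g\mu_*+gZ)\rangle$, and put $R=\bar g\mu_*$. The network starts at a fixed time $-t_0\le0$ from a deterministic state with mean activity $\mu_*+O(N^{-1/2})$.

At time $0$ we make $r$ replicas $x^a$. In each we overwrite the same $L\le\sqrt N$ input neurons with a prescribed binary stimulus. The replicas share couplings, update times and thresholds. Their Hamming distances are $H_{ab}(t)$, and we assume $L_{ab}:=H_{ab}(0)\ge1$.

Limits are taken as $N\to\infty$ with $g,\bar g,T,t_0,r$ fixed, except in Sec. II D. Probabilities refer to the couplings and the update randomness together. The symbol $O_P(b_N)$ denotes a quantity whose ratio to $b_N$ is bounded in probability.

The *outcome* of an update is the vector $\omega\in\{\pm1\}^r$ of values that the updated neuron takes in the replicas. The *history* consists of the past update times and outcomes. It determines the states, but not $J$. For a set $\mathcal O$ of outcomes, we compare two quantities:

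- $\Lambda_{\mathcal O}$, the rate of updates with outcome in $\mathcal O$, given the history;
- $\bar p_{\mathcal O}$, the probability of such an outcome if the current states were read by a freshly drawn row of couplings, as in the annealed approximation [5].

**Lemma 1.** There is a process $\eta_t\ge0$, determined by the history, such that for all $\mathcal O$ and all $t_1\ge0$,
$$
|\Lambda_{\mathcal O}-N\bar p_{\mathcal O}|\le\eta_t\sqrt{N\bar p_{\mathcal O}},\qquad
\mathbb E\sup_{t\le t_1}\eta_t^2\le4e^{2^r(t_0+t_1)}. \tag{1}
$$

Each update reveals a bounded amount of information about one row of $J$, and these revelations add up as orthogonal martingale increments (Appendix A). The proof never compares nearby trajectories, so chaos does not affect it.

### B. Distances fluctuate on the scale $\sqrt{N\ln N}$

Let $p(m)$ be the probability that $\theta$ separates two jointly Gaussian inputs with mean $R$, variance $g^2$ and correlation $1-2m$. Then $p(0)=0$ and
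$$
p'(m)=\frac{1}{\pi\sqrt{m(1-m)}}\Big\langle \exp\Big(-\frac{(\theta-R)^2}{2g^2(1-m)}\Big)\Big\rangle_\theta . \tag{2}
$$
For small $m$ one has $p(m)\simeq c\sqrt m$, where
$$
c=\frac2\pi\big\langle e^{-(\theta-R)^2/2g^2}\big\rangle_\theta=\sqrt{\frac2\pi}\,g\,\langle T'(R+gZ)\rangle .
$$
Written for the relative distance, the replica equation of Ref. [1] is
$$
\dot m=p(m)-m,\qquad m(0)=0. \tag{3}
$$
Its solutions can rest at zero for an arbitrary time. We write $m(t)$ for the one that is positive for all $t>0$.

**Theorem 1.** The relative distances $H_{ab}/N$ converge to $m$ in probability, uniformly on bounded time intervals. There are random variables $\Xi_{ab}=O_P(\sqrt{\ln N})$, not depending on $t$, such that for every fixed $t>0$,
$$
H_{ab}(t)=Nm(t)+\frac{2\sqrt N}{c}\,\dot m(t)\Big(\sqrt{L_{ab}}+\Xi_{ab}\Big)+O_P(\sqrt N). \tag{4}
$$
If $L=N^{o(1)}$, the variables $2\Xi_{ab}/\sqrt{\ln N}$ converge jointly in law to centered Gaussians $\xi_{ab}$. For pairs $e,e'$ of replicas,
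$$
\langle\xi_e\xi_{e'}\rangle=\rho_{ee'}:=\begin{cases}1,& e=e',\\ 1/2,& e,e'\text{ share one replica},\\ \rho,& e,e'\text{ are disjoint},\end{cases} \tag{5}
$$
where $\rho=2\sqrt\pi\int\Phi(y)^2(1-\Phi(y))^2\,dy\in(0,\tfrac12)$.

The covariance (5) does not depend on $g$, $\bar g$ or $T$. Equation (4) says that each distance follows the same curve, advanced in time by $2(\sqrt{L_{ab}}+\Xi_{ab})/(c\sqrt N)$.

The origin of the logarithm is easy to see, and Appendix C turns this picture into a proof. At distance $k\ll N$, new disagreements appear at rate $c\sqrt{Nk}$. Thus $\sqrt H$ grows at constant speed, and the head start $\sqrt{L_{ab}}$ is preserved. The step from $k$ to $k+1$ adds a variance $1/(4k)$ to $\sqrt H$. These contributions sum to $\frac14\ln N$.

### C. Classification has a resolution limit of order $\ln N$

Take fixed numbers $P\ge2$ of classes and $n$ of training stimuli per class. Add a test stimulus from class 1, with index $0$. All stimuli are distinct. A linear readout computes scores $S_\alpha$ at a fixed time $t>0$ and selects the largest. We consider two readouts, corresponding to the approximate and the trained weights of Ref. [1].

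- The *class-mean readout* is $S_\alpha=n^{-1}\sum_{b\in\alpha}x^b(t)\cdot x^0(t)$, plus independent Gaussian noise of standard deviation $\sigma_{\rm post}\ge0$, which may depend on $N$.
- The *least-squares readout* uses the minimum-norm weights that fit the one-hot training labels, without readout noise.

Define
$$
\Delta_\alpha=\frac1n\sum_{b\in\alpha}\sqrt{L_{0b}}-\frac1n\sum_{b\in1}\sqrt{L_{0b}},\qquad
\sigma(t)^2=\frac{\ln N}{8n}+\frac{c^2\sigma_{\rm post}^2}{16N\,\dot m(t)^2}. \tag{6}
$$

**Theorem 2.** If $L=N^{o(1)}$, the class-mean readout is correct with probability
$$
\int d\Phi(z)\prod_{\alpha=2}^P\Phi\Big(z+\frac{\Delta_\alpha}{\sigma(t)}\Big)+o(1). \tag{7}
$$
If $L=o(\ln N)$, the accuracy of both readouts tends to the chance level $1/P$.

For two classes without readout noise, Eq. (7) reduces to
$$
\Phi\big(2\Delta_2\sqrt{n/\ln N}\big).
$$
This expression contains neither the coupling strength nor the readout time. Classification becomes perfect exactly when $\Delta_2/\sqrt{\ln N}\to\infty$.

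Equation (6) separates two effects of network size. Amplification suppresses readout noise as $1/N$, which is the benefit found in Ref. [1]. The noise generated by the expansion itself grows as $\ln N$. A larger network therefore helps only while readout noise dominates.

When $\sigma_{\rm post}>0$ and all $\Delta_\alpha>0$, the leading term of Eq. (7) peaks where $\dot m$ does. This happens at the unique time
$$
\hat t=\int_0^{\hat m}\frac{dm}{p(m)-m},\qquad p'(\hat m)=1,\quad 0<\hat m<\tfrac12 . \tag{8}
$$
Replacing $p$ by $c\sqrt m$ recovers $\hat t=2\ln2$. For a step activation at $R$, the exact function is the classical $p=\frac2\pi\arcsin\sqrt m$ [6], and Eq. (8) gives $\hat t\approx1.50$. In that case $m(\infty)=\frac12$, so the replicas decorrelate completely. The bound $8/\pi^2$ on the relative dimension $2m$ in Ref. [1] comes from truncating $p$.

### D. The size-dependent transition to chaos is a crossover

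Now let $\bar g=0$ and $g\to0$ as $N\to\infty$. Assume that $T'$ is Lipschitz and $T'(0)>0$. To leading order, the chaos criterion of Ref. [1] is $\lambda\gtrsim1$, with
$$
\lambda=\sqrt{2N/\pi}\;g\,T'(0).
$$
Start two replicas from any states that differ in one neuron, and let $\zeta$ be the time at which they merge.

**Theorem 3.**

(i) If $\lambda\to\lambda_0\in(0,\infty)$, their distance converges in law to the chain that jumps from $k$ to $k+1$ at rate $\lambda_0\sqrt k$ and to $k-1$ at rate $k$. In probability,
$$
\mathbb E[\zeta\mid J]\to\sum_{k\ge1}\frac{\lambda_0^{\,k-1}}{\sqrt{k\cdot k!}} . \tag{9}
$$

(ii) If $\lambda\to\infty$, then $\lambda^{-2}\ln\zeta\to\frac12$ in probability.

The series (9) is an entire function, so nothing singular happens at $\lambda_0=1$. There the perturbation lives for about $1.9$ time constants on average. The cascade is not a branching process, because $k$ flips produce offspring in proportion to $\sqrt k$.

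An observer who waits for a long time $t_{\rm obs}$, with $\ln t_{\rm obs}=o(N)$, sees an apparent transition at
$$
\lambda\simeq\sqrt{2\ln t_{\rm obs}} .
$$
Ref. [1] reports that its simulated transition lies above $\lambda=1$ and attributes this to cascades that die out. Theorem 3 quantifies that effect.

## III. Discussion

### Relation to earlier work

Mean-field equations for the distance between binary trajectories go back to Amari [6], Derrida and Pomeau [5], Derrida [2], and van Vreeswijk and Sompolinsky [3]. Equation (3) and the $\sqrt N$ amplification are from Ref. [1]. Yamanaka, Amari and Shinomoto [7] obtained the analogue of the criterion $\lambda>1$ for synchronous updates. Theorem 1 resolves the jump of the kernel in Ref. [4] at the scale of single neurons.

Rigorous results for related spin dynamics include large deviations [8] and limit equations for block updates [9]. They concern macroscopic quantities at leading order. Conditioning on what the dynamics has revealed about the couplings is familiar from Bolthausen's method [10]. Lemma 1 conditions only on binary outcomes, which keeps the posterior densities square integrable.

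The mechanism behind the logarithm is known from urn models. When bins attract balls at a rate proportional to the square root of their content, the lead changes infinitely often [11]. An initial lead then lasts for a time exponential in its size [12]. The selection of an immediately departing solution by weak noise is likewise classical for one-dimensional diffusions [13].

To our knowledge, the bound (1), the fluctuation law (4)–(5), the accuracy formula (7) and Theorem 3 are new.

### Limitations

Theorems 1 and 2 concern bounded times, fixed $P$ and $n$, and variability in the form of flipped bits. Their asymptotics set in logarithmically slowly. They do not conflict with the simulations of Ref. [1], which use Gaussian amplitude noise and more training samples than neurons.

Theorem 2 is a statement about two readouts. It is not a bound on the information in the network state.

### Predictions

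We have run no simulations. The results suggest three tests.

1. The variance of the distance after a single flip scales as $N\ln N\,\dot m(t)^2/c^2$, in the sense of its limiting law.
2. Two-class accuracies at different $N$, $g$ and $t$ collapse onto one curve as a function of $\Delta_2\sqrt{n/\ln N}$.
3. The apparent onset of chaos moves to stronger coupling as the observation time grows.

## Appendices

### A. Proof of Lemma 1

Let $\nu$ be the law of one row of $J$. For current states $X$, let $\ell_X(\omega|w)$ be the probability, over $\theta$, that a neuron with row $w$ produces outcome $\omega$.

Condition on all update times. The states before each update are functions of the earlier outcomes. Hence the likelihood of a sequence of outcomes is a product of factors $\ell$, each involving one row. By Bayes' rule, the rows are independent given the history.

Let $q_i$ be the conditional density of row $i$ with respect to $\nu$. Initially $q_i=1$. An update of neuron $i$ has outcome $\omega$ with conditional probability $\pi(\omega)=\int\ell_X(\omega|w)q_i(w)\,d\nu$. It changes only $q_i$, according to
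$$
q_i\longmapsto q_i\,\ell_X(\omega|\cdot)/\pi(\omega).
$$
Averaging the right side with weights $\pi(\omega)$ returns $q_i$. So each $q_i$ is a martingale with values in $L^2(\nu)$.

An update multiplies $\|q_i\|_\infty$ by at most $1/\pi(\omega)$, whose conditional mean is at most $2^r$. If neuron $i$ has been updated $n_i$ times, then
$$
\mathbb E\|q_i\|_2^2\le\mathbb E\|q_i\|_\infty\le2^{rn_i}.
$$
The first inequality uses $\int q_i\,d\nu=1$.

Martingale increments are orthogonal, and each increment of $\sum_iq_i$ belongs to one $q_i$. Averaging over the Poisson numbers $n_i$ gives, at time $t_1$,
$$
\mathbb E\Big\|\sum_i(q_i-1)\Big\|_2^2=\sum_i\mathbb E\|q_i-1\|_2^2\le Ne^{2^r(t_0+t_1)} .
$$
Put $\eta_t=N^{-1/2}\|\sum_i(q_i-1)\|_2$. Doob's inequality gives the second bound in Eq. (1).

For the first bound, let $\ell=\sum_{\omega\in\mathcal O}\ell_X(\omega|\cdot)$. Then
$$
\Lambda_{\mathcal O}-N\bar p_{\mathcal O}=\int\ell\,\sum_i(q_i-1)\,d\nu .
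$$
Since $0\le\ell\le1$, we have $\|\ell\|_2^2\le\bar p_{\mathcal O}$. The Cauchy–Schwarz inequality completes the proof. ∎

### B. Annealed probabilities

#### 1. The mean-field curve

For two standard normals, the derivative of $\mathbb P(Z_1\ge z,Z_2\ge z)$ with respect to their correlation equals their joint density at $(z,z)$ [14]. Taking $z=(\theta-R)/g$ and correlation $1-2m$ gives Eq. (2).

It follows that $p(s^2)=cs+O(s^3)$ and that
$$
f(s)=\frac{p(s^2)-s^2}{2s}
$$
extends smoothly to $[0,1)$, with $f(0)=c/2$. The function $s(t)=\sqrt{m(t)}$ is therefore the unique solution of $\dot s=f(s)$, $s(0)=0$.

By Eq. (2), $p'$ decreases strictly on $(0,\frac12]$, from infinity to at most $2/\pi$. Also $p(\frac12)\le\frac12$, because the two inputs are then independent. Hence $m(t)$ increases strictly and stays below $\frac12$. Finally, $\ddot m=(p'(m)-1)\dot m$ proves Eq. (8).

#### 2. One pair of replicas

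An outcome *splits* the pair $ab$ if $\omega^a\ne\omega^b$. Suppose that $H_{ab}=Ns^2$ with $0<s^2\le\frac34$. Suppose also that the mean activities $\mu^a,\mu^b$ lie within $A/\sqrt N$ of $\mu_*$. We claim that the annealed splitting probability is
$$
\bar p_{ab}=p(s^2)+O(s/\sqrt N), \tag{B1}
$$
with a constant depending on $A$.

For a fresh row $w$, put $V=w\cdot(x^a+x^b)/2$ and $U=w\cdot(x^a-x^b)/2$. These are independent Gaussians with variances $g^2(1-s^2)$ and $g^2s^2$. Splitting is the event $|V-\theta|<|U|$. With means $R$ and $0$, its probability would be $p(s^2)$.

The mean of $V$ is $R+O(N^{-1/2})$, and its density has a bounded derivative. Moving this mean to $R$ costs $O(N^{-1/2}\,\mathbb E|U|)=O(s/\sqrt N)$.

The mean $d$ of $U$ is both $O(s^2)$ and $O(N^{-1/2})$. The splitting probability has the form $\mathbb E\,\psi(d+gsZ)$ with $\psi$ even and Lipschitz. It is thus even in $d$, with second derivative $\mathbb E[\psi'(d+gsZ)Z]/(gs)=O(1/s)$. Setting $d=0$ costs $O(d^2/s)=O(s/\sqrt N)$. This proves Eq. (B1).

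#### 3. Two pairs of replicas

Keep the assumption on the mean activities. Let $s\to0$, with all distances equal to $Ns^2(1+o(1))$. We claim that the annealed probability of splitting both $e$ and $e'$ satisfies
$$
\bar p_{ee'}=(c\rho_{ee'}+o(1))\,s. \tag{B2}
$$

Put $h^a=w\cdot x^a$. The differences $h^a-h^1$ have variances $4g^2s^2$ and mutual covariances $2g^2s^2$, up to factors $1+o(1)$. Their means and their covariances with $h^1$ are $O(s^2)$.

Condition on $\theta$ and on $h^1=\theta+sz$. Then $(h^a-\theta)/s$ converges jointly in law to $z+\sqrt2g(Z_a-Z_1)$, with independent $Z_a$. The density of $h^1$ at this point converges to the $\mathcal N(R,g^2)$ density at $\theta$.

Integrating over $z$ and $\theta$, with the substitution $y=Z_1-z/(\sqrt2g)$, gives
$$
\frac{\bar p_{ee'}}{s}\to\frac{\sqrt\pi\,c}{2}\int dy\;\mathbb P\big(y\text{ separates the }Z\text{'s of }e\text{ and those of }e'\big).
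$$
In the three cases of Eq. (5), the integrand is $2\Phi(1-\Phi)$, $\Phi(1-\Phi)$ and $4\Phi^2(1-\Phi)^2$. Since $\int\Phi(1-\Phi)\,dy=1/\sqrt\pi$, the limit is $c\rho_{ee'}$.

It remains to justify exchanging limit and integral. For $e=e'$, Eq. (B1) shows independently that the limit is $c$. The integrand for $e=e'$ dominates the others, so generalized dominated convergence applies. The bound $\rho<\frac12$ follows from $\Phi(1-\Phi)\le\frac14$.

### C. Proof of Theorem 1

Fix a horizon $t_1\ge1$. All rates and martingales refer to the filtration of the history.

#### 1. Localization

By Lemma 1, the drift of the mean activity $\mu^a$ is
$$
-\mu^a+\langle T(\bar g\mu^a+gZ)\rangle+O(\eta_t/\sqrt N).
$$
The first two terms form a Lipschitz function that vanishes at $\mu_*$. The martingale part of $\mu^a$ has variance $O(1/N)$, and the stimulus changes $\mu^a$ by at most $2/\sqrt N$. The Doob and Gronwall inequalities give $\sup_{t\le t_1}|\mu^a-\mu_*|=O_P(N^{-1/2})$.

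We stop the process when $\eta_t>A$ or when some $|\mu^a-\mu_*|>A/\sqrt N$. For large $A$, this happens before $t_1$ with arbitrarily small probability, uniformly in $N$. It therefore suffices to argue for fixed $A$. Constants $C$ may depend on $A$ and $t_1$.

We also stop when some distance hits $0$, exceeds $3N/4$, or falls below $k_0/2$ after having reached $k_0$. Here $k_0=\lceil m_0N\rceil$, with a small constant $m_0$ chosen below. We will show that these three events have vanishing probability.

Fix a pair, and write $H$ for its distance and $Y=\sqrt H$. Let $\Lambda$ be its splitting rate. Let $B$ and $D$ be the rates at which $H$ rises and falls by one. Every update sets the disagreement at one neuron anew, so
$$
B-D=\Lambda-H,\qquad B\le\Lambda,\qquad 0\le D\le H. \tag{C1}
$$
Before stopping, Eqs. (1) and (B1) give
$$
\Lambda=Np(H/N)+O(N^{1/4}Y^{1/2}),\qquad B+D\le C\sqrt N\,Y. \tag{C2}
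$$
The error in $\Lambda$ is $O(N^{-1/4})$ relative to the main term, even at $H=1$.

#### 2. Time spent at each distance

Choose $m_0$ so small that, for large $N$ and $1\le H<k_0$,
$$
B\ge\tfrac c2\sqrt{NH}\ge2D .
$$
Call the period until $H$ reaches $k_0$, the process stops, or $t_1$ arrives the *first phase*. Let $u_k$ be the expected number of jumps $k\to k+1$ during it, so that $u_{k_0}=0$.

Upward jumps across an edge exceed downward jumps by at most one. The expected number of jumps $k+1\to k$ is at most $u_{k+1}/2$. Thus $u_k\le1+u_{k+1}/2$, and downward induction gives $u_k\le2$. Dividing by the lower bound on $B$,
$$
\mathbb E[\text{time spent at }k\text{ in the first phase}]\le\frac{4}{c\sqrt{Nk}} . \tag{C3}
$$
Since $D\le1$ at $H=1$, the probability of stopping at $H=0$ is $O(N^{-1/2})$.

#### 3. An equation for the square root of the distance

For $H\ge1$ we have $\sqrt{H\pm1}-\sqrt H=\pm1/(2Y)+O(Y^{-3})$. Together with Eqs. (C1) and (C2), this gives
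$$
Y(t)=\sqrt{L_{ab}}+\int_0^t\big[\sqrt Nf(Y/\sqrt N)+\mathcal R\big]du+M(t). \tag{C4}
$$
Here $M$ is the martingale part of $Y$, with jumps bounded by one. Write $[\![M]\!]$ for its predictable variation. Before stopping,
$$
|\mathcal R|\le C\big(N^{1/4}Y^{-1/2}+\sqrt N\,Y^{-2}\big),\qquad \frac{d}{du}[\![M]\!]\le\frac{C\sqrt N}{Y}. \tag{C5}
$$
After the first phase, both right sides are bounded. During it, we use Eq. (C3). For the stopped process,
$$
\mathbb E\int_0^{t_1}|\mathcal R|\,du\le C+C\sum_{k\le N}\big(N^{-1/4}k^{-3/4}+k^{-3/2}\big)\le C',
$$
$$
\mathbb E[\![M]\!](t_1)\le C+C\sum_{k\le N}k^{-1}\le C'\ln N. \tag{C6}
$$

Put $\delta=Y-\sqrt Ns(t)$. Since $f$ is Lipschitz on the relevant range, the Doob and Gronwall inequalities give
$$
\sup|\delta|=O_P\big(\sqrt L+\sqrt{\ln N}\big), \tag{C7}
$$
up to and including the stopping time.

This bound is $o(\sqrt N)$, while $s$ is increasing and $s^2<\frac12$. The stops at $3N/4$ and $k_0/2$ therefore have vanishing probability. So Eq. (C7) holds on $[0,t_1]$, which proves the first assertion.

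Define $y_N=\sqrt L\ln N$ and $t_-=y_N/\sqrt N$. Since $s(u)\ge u/C$, Eq. (C7) implies that, with probability tending to one,
$$
Y(u)=\sqrt N\,s(u)(1+o(1))\quad\text{uniformly on }[t_-,t_1]. \tag{C8}
$$
By Eq. (C5), $d[\![M]\!]\le C\,du/u$ on this interval.

#### 4. The time shift

Expand $f$ around $s(u)$ in Eq. (C4). The remainder in the drift is $O(\delta^2/\sqrt N)=O_P(1)$, because $L\le\sqrt N$. The linearized equation has the positive solution $G=2\dot s/c$, with $G(0)=1$. Variation of constants gives
$$
\delta(t)=G(t)\Big[\sqrt{L_{ab}}+\int_0^tG^{-1}dM\Big]+O_P(1).
$$

Define $\Xi_{ab}=M(1)$. It is $O_P(\sqrt{\ln N})$ by Eq. (C6).

For fixed $t>0$, the difference $\int_0^tG^{-1}dM-M(1)$ is a martingale integral whose integrand at time $u$ is $O(u)$. Its predictable variation is at most a constant times
$$
t_-^2\,[\![M]\!](t_-)+\int_{t_-}^{t_1}u\,du=O_P(1).
$$
A martingale whose predictable variation is $O_P(1)$ is itself $O_P(1)$, by Lenglart's inequality [15]. Hence
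$$
\delta(t)=G(t)\big(\sqrt{L_{ab}}+\Xi_{ab}\big)+O_P(1).
$$
Insert this into $H=Ns^2+2\sqrt Ns\,\delta+\delta^2$. Using $2s\dot s=\dot m$ and $\delta^2=O_P(\sqrt N)$ gives Eq. (4).

#### 5. The Gaussian limit

Let $L=N^{o(1)}$ and $t_+=1/\ln N$. We compute the predictable covariation of $M_e$ and $M_{e'}$ on $[0,1]$ in three parts.

Before $t_-$, Eq. (C7) gives $H\le y_N^2$ with probability tending to one. By Eqs. (C3) and (C5), these distances contribute $O(\ln y_N)=o(\ln N)$ to the expected variation of each pair.

After $t_+$, the contribution is $O(\ln\ln N)$. By Cauchy–Schwarz, both of these parts are also negligible for the covariations.

On $[t_-,t_+]$, Eq. (C8) gives $Y_e=\frac c2\sqrt N\,u\,(1+o(1))$ for all pairs. By Eqs. (1) and (B2), updates that split both $e$ and $e'$ occur at rate
$$
(\rho_{ee'}+o(1))\,c^2Nu/2 .
$$
Neurons that already disagree in $e$ or $e'$ are updated at total rate $O(Nu^2)=o(Nu)$, which is negligible. Any other update that splits $e$ raises $Y_e$ by $(1+o(1))/(c\sqrt Nu)$. Therefore
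$$
d[\![M_e,M_{e'}]\!]=(\rho_{ee'}+o(1))\,\frac{du}{2u}.
$$
Since $\ln(t_+/t_-)=(\frac12+o(1))\ln N$, we obtain $[\![M_e,M_{e'}]\!](1)/\ln N\to\rho_{ee'}/4$ in probability. This holds for the unstopped martingales too, because $A$ is arbitrary.

We now use the martingale central limit theorem [15, Ch. VIII]. It states that vector martingales starting at zero converge in law at time 1 to a centered Gaussian if their jumps vanish uniformly and their predictable covariations at time 1 converge in probability to a constant matrix. That matrix is the limiting covariance. Applied to $2M_e/\sqrt{\ln N}$, it proves Eq. (5). ∎

### D. Proof of Theorem 2

#### 1. Class-mean readout

Since $x^0\cdot x^b=N-2H_{0b}$, Eq. (4) shows that, up to a term common to all classes,
$$
-\frac{c\,S_\alpha}{4\sqrt N\dot m}=\Delta_\alpha+\frac1n\sum_{b\in\alpha}\Xi_{0b}+\frac{c\,\sigma_{\rm post}}{4\sqrt N\dot m}Z'_\alpha+O_P(1).
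$$
By Eq. (5), the variables $\xi_{0b}$ have the joint law of $(Z+Z_b)/\sqrt2$, with independent $Z,Z_b$. The common term $Z$ cancels from all comparisons.

The remaining noise, divided by $\sigma(t)$, is asymptotically standard normal and independent across classes. The $O_P(1)$ term is negligible because $\sigma(t)\to\infty$. Class 1 thus wins with the limiting probability that $\sigma Z_1<\Delta_\alpha+\sigma Z_\alpha$ for all $\alpha\ne1$. This is Eq. (7).

The error is uniform in the $\Delta_\alpha$, since distribution functions converge uniformly to a continuous limit. If $L=o(\ln N)$, then $\Delta_\alpha/\sigma\to0$ and the integral tends to $1/P$.

#### 2. Least-squares readout

Let $K$ be the Gram matrix of the training states, and let $\mathbf k$ hold their overlaps with $x^0$. With $\mathbf 1_\alpha$ the indicator vector of class $\alpha$, the scores are $S_\alpha=\mathbf k^{\mathsf T}K^{-1}\mathbf 1_\alpha$.

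By Theorem 1,
$$
K/N\to2mI+(1-2m)\mathbf 1\mathbf 1^{\mathsf T},
$$
which is invertible. Put $\kappa=(1-2m)/(2m+(1-2m)Pn)$. Because the classes have equal size,
$$
S_\alpha-S_\beta=(\mathbf k-\kappa K\mathbf 1)^{\mathsf T}K^{-1}(\mathbf 1_\alpha-\mathbf 1_\beta),
$$
and $NK^{-1}(\mathbf 1_\alpha-\mathbf 1_\beta)\to(\mathbf 1_\alpha-\mathbf 1_\beta)/(2m)$.

The choice of $\kappa$ cancels the terms of order $N$ in $\mathbf k-\kappa K\mathbf 1$. For $L=o(\ln N)$, Eq. (4) gives its entry $b$ as
$$
-\frac{4\sqrt N\dot m}{c}\Big(\Xi_{0b}-\kappa\sum_{b'\ne b}\Xi_{bb'}\Big)+o_P(\sqrt{N\ln N}),
$$
where $b'$ runs over training stimuli. After a common positive rescaling, the score differences converge to those of
$$
W_\alpha=-\sum_{b\in\alpha}\Big(\xi_{0b}-\kappa\sum_{b'\ne b}\xi_{bb'}\Big).
$$

The covariance (5) is realized by
$$
\xi_{ab}=\sqrt\rho\,(Z+Z_{ab})+\sqrt{\tfrac12-\rho}\,(Z_a+Z_b),
$$
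with all $Z$'s independent. So the $W_\alpha$ are exchangeable. Ties have probability zero, because each $Z_{0b}$ enters only the score of its own class. Every class therefore wins with limiting probability $1/P$. ∎

### E. Proof of Theorem 3

#### 1. Rates for all pairs of states

Here we condition on $J$. Let $v=(x^1-x^2)/2$, so that $\|v\|_2^2=k$ is the distance.

With probability tending to one, $\|J\|_{\rm op}\le3g$ [16]. For fixed $v$, the norm $\|Jv\|_1$ has mean $g\sqrt{2Nk/\pi}$ and is a $g\sqrt k$-Lipschitz function of $N$ standard normals. By Gaussian concentration [16], it deviates by more than $\varepsilon g\sqrt{Nk}$ with probability at most $2e^{-\varepsilon^2N/2}$.

Since $g\to0$, only $e^{o(N)}$ vectors $v\in\{0,\pm1\}^N$ have $k\le gN$. With probability tending to one, all of them satisfy
$$
\|Jv\|_1=(1+o(1))\,g\sqrt{2Nk/\pi}.
$$

An update of neuron $i$ splits the pair with probability
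$$
p_i=\tfrac12|T(h^1_i)-T(h^2_i)|=|(Jv)_i|\,\big(T'(0)+O(|h_i^1|+|h_i^2|)\big).
$$
The operator norm bound and Cauchy–Schwarz give
$$
\sum_ip_i=T'(0)\|Jv\|_1+O(g^2\sqrt{Nk}),\qquad \sum_{i:\,v_i\ne0}p_i=O(gk).
$$
Consequently, uniformly over all pairs of states,
$$
D=k(1+O(g)),\qquad B\le C\lambda\sqrt k,\qquad B=\lambda\sqrt k\,(1+o(1))\ \text{ for }k\le gN. \tag{E1}
$$

The distance can be coupled between two birth–death chains whose rates are the extreme values allowed by Eq. (E1). At equal levels we couple the jumps monotonically. At different levels, unit jumps cannot cross.

#### 2. Mean lifetime

A chain with rates $b_k,d_k$ has mean absorption time from $1$ equal to [17]
$$
\sum_{k\ge1}\frac{b_1\cdots b_{k-1}}{d_1\cdots d_k}.
$$
For $k>gN$, Eq. (E1) gives $b_k/d_{k+1}=O(\sqrt g)$. This part of the sum is therefore at most twice its first term.

If $\lambda\to\lambda_0$, dominated convergence gives Eq. (9) for both comparison chains. Their rates converge at every level to those of a nonexplosive chain, which gives convergence in law. This proves (i).

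If $\lambda\to\infty$, note that $\lambda^k/\sqrt{k!}\le e^{\lambda^2/2}$ and that these terms decay geometrically beyond $k=4\lambda^2$. Hence $\mathbb E[\zeta\mid J]\le e^{(1/2+o(1))\lambda^2}$. Markov's inequality gives the upper bound in (ii).

#### 3. Lower bound on the lifetime

Fix $\varepsilon>0$, and put $\lambda_-=(1-\varepsilon)\lambda$ and $k_1=\lfloor\lambda_-^2\rfloor$. Then $k_1=o(gN)$. For large $N$, the distance dominates the chain with $d_k=k$ and $b_k=\lambda_-\sqrt k$ for $k<k_1$, and no upward jumps from $k_1$.

Let $\gamma_k=\prod_{j\le k}d_j/b_j=\sqrt{k!}/\lambda_-^k$. By the gambler's ruin formula [17], this chain reaches $k_1$ from $1$ before absorption with probability $1/\sum_{0\le k<k_1}\gamma_k$.

The $\gamma_k$ decrease on this range. So the sum lies between $1$ and $1+\gamma_1+\gamma_2+k_1\gamma_3=1+O(1/\lambda)$, and the probability tends to one.

Each excursion down from $k_1$ ends in absorption with probability at most
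$$
\gamma_{k_1-1}=e^{-(1/2+o(1))\lambda_-^2},
$$
by Stirling's formula. Excursions start at rate at most $k_1$. Therefore
$$
\mathbb P(\zeta\le t)\le o(1)+k_1t\,\gamma_{k_1-1}.
$$
Taking $t=e^{(1-\varepsilon)\lambda_-^2/2}$ and then $\varepsilon\to0$ proves (ii). ∎
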